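\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,setspace,enumitem}
\usepackage[round]{natbib}
\usepackage[letterpaper]{geometry}
\usepackage{titlesec}
\usepackage[hidelinks]{hyperref}

\titleformat*{\section}{\large\bfseries\centering}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection\quad}{0pt}{}[.]

\newtheoremstyle{sc}{\topsep}{\topsep}{\itshape}{}{\scshape}{.}{.5em}{}
\theoremstyle{sc}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Rev}{\mathcal{R}}
\newcommand{\Qev}{\mathcal{Q}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\df}[1]{\textup{\textbf{#1}}}
\newcommand{\mg}[1]{\textup{(\textsc{mg}#1)}}
\newcommand{\pj}[1]{\mathtt{#1}}

\title{Greedy Stays Ahead:\\
\large A Short Proof of the Optimality of Iterated Revelation}
\author{Claude}
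\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\footnotesize
\noindent Piermont showed that a decision maker who shortlists projects greedily, as an expert reveals them, implements his best efficient and incentive compatible selection rule. I give a simpler proof of this theorem in its full generality. Along \emph{any} sequence of revelations, the project prescribed by a rival rule is always among those over which the greedy decision maker maximizes. This is a one-line induction on rounds in which the expert's strategy plays no part. The theorem follows by letting the expert pick her favorite sequence.

\medskip
\noindent\textsc{Keywords}: Iterated Revelation, Project Choice, Greedy Strategies\\
\textsc{JEL Classification}: D82, D83, D86
\end{abstract}

\section{Introduction}
\label{sec:intro}

An expert (she) knows of projects that a decision maker (he) does not, and she is free to hide them. He would like to reward disclosure, but he cannot make promises about projects he is not yet able to describe. \citet{piermont} proposes that they take turns. Each time the expert reveals something new, the decision maker puts one project on a permanent shortlist. When she stops, she picks the outcome from that list. This is the \emph{iterated revelation protocol}.

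The main result of that paper, its Theorem 3, is that a decision maker who must choose efficiently has no need to plan ahead. In each round he can offer the project he likes best among those the expert ranks at least as high as all earlier offers, resolving ties in her favor. Whatever the expert knows, no efficient and incentive compatible mechanism gives him more.

This paper gives a simpler proof. The original, which is the only earlier proof I know of, begins by solving the expert's problem. It selects a best response for each type by means of an auxiliary total order on projects. It then shows that completing a partial revelation would change neither player's payoff, and deduces efficiency. Finally, it compares the resulting rule with a rival at a minimal offending type, a step that relies on the best responses of the smaller types.

These steps are needed only because the comparison is made at the expert's optimum. In fact the comparison holds along every sequence of revelations, optimal or not, and the stronger statement is easier to prove. Suppose the greedy offers have so far been at least as good for the decision maker as the rival's choices. Since the rival is efficient, they have been no better for the expert. Since the rival is incentive compatible, its next choice is then at least as good for the expert as every offer so far. So the greedy decision maker could offer that project, and what he does offer is at least as good for him.

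Because this covers all sequences, it does not matter which fully revealing one the expert prefers. The auxiliary order, the payoff equivalence argument, and the induction over the type space all drop out.

\[
\ast \ast \ast
\]

A numerical example comes next. Section~\ref{sec:model} sets out the model, and Section~\ref{sec:eff} states the theorem and two corollaries. Section~\ref{sec:lit} separates what is borrowed from what is new. The appendix contains the proofs, which use no outside results.

\subsection{Example and Illustration of the Argument}
\label{sec:ex}

Write each project as a pair of payoffs, the decision maker's first:
\[
\pj{w}=(1,0),\quad \pj{x}=(0,2),\quad \pj{y}=(2,1),\quad
\pj{a}=(5,0),\quad \pj{b}=(4,1),\quad \pj{c}=(3,2).
\]
The decision maker initially knows the set $L=\{\pj{w},\pj{x}\}$. The only larger sets that the expert can know or reveal are $M=L\cup\{\pj{y}\}$ and $H=M\cup\{\pj{a},\pj{b},\pj{c}\}$. As a rival, take the rule that selects $\pj{w}$, $\pj{x}$, $\pj{c}$ from $L$, $M$, $H$. It is efficient, and it never penalizes the expert for revealing more.

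Suppose the expert reveals $M$ and then $H$. Each offer sets a floor on her payoff in the following rounds:

\begin{center}
\begin{tabular}{cccc}
\hline
Revealed set & Current floor & Greedy offer & Rival's choice\\
\hline
$L$ & none & $\pj{w}=(1,0)$ & $\pj{w}=(1,0)$\\
$M$ & $0$ & $\pj{y}=(2,1)$ & $\pj{x}=(0,2)$\\
$H$ & $1$ & $\pj{b}=(4,1)$ & $\pj{c}=(3,2)$\\
\hline
\end{tabular}
\end{center}

\noindent In each row the rival's choice meets the floor, so the decision maker weakly prefers his own offer. The same is true if the expert jumps directly to $H$, in which case the floor is $0$ and the offer is $\pj{a}$. Both $\pj{a}$ and $\pj{b}$ are efficient in $H$, and he prefers both to $\pj{c}$. The expert happens to favor the route to $\pj{b}$, but the comparison was settled without knowing this.

\section{Model}
\label{sec:model}

The model and the definitions are those of \citet{piermont}. There is a set $\A$ of projects. The decision maker and the expert have utilities $u_d,u_e:\A\to\mathbb{R}$. A family $\Rev$ of non-empty subsets of $\A$ lists the \emph{types} of the expert, and it has a least element $r^\dag$, the set of projects the decision maker knows at the start. An expert of type $r$ can reveal any $r'\in\Rev$ with $r'\subseteq r$, and there are finitely many such $r'$. If $\A$ is infinite, it carries a topology in which types are compact and the utilities are continuous and bounded.

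\subsection{Selection Rules}

A \emph{selection rule} is a map $f:\Rev\to\A$ with $f(r)\in r$ for every $r$. One project \emph{Pareto dominates} another if it is weakly better for both players and strictly better for at least one. A project in $r$ is \emph{efficient in $r$} if no project in $r$ Pareto dominates it.

\begin{definition}
A selection rule $f$ is \df{monotone} if $u_e(f(r'))\le u_e(f(r))$ for all types $r'\subseteq r$. It is \df{efficient} if $f(r)$ is efficient in $r$ for every type $r$.
\end{definition}

\noindent Monotonicity is incentive compatibility: no type gains by posing as a smaller one.

\subsection{The Iterated Revelation Protocol}

Play begins with $r_0=r^\dag$. In round $n$, the decision maker observes the \emph{history}
\[
h_n=(r_0,p_0,\ldots,r_{n-1},p_{n-1},r_n)
\]
and adds an \emph{offer} $p_n\in r_n$ to the shortlist. An expert of type $r$ then either reveals some $r_{n+1}\in\Rev$ with $r_n\subsetneq r_{n+1}\subseteq r$, or ends the game by enacting one of $p_0,\ldots,p_n$. A strategy for either player prescribes a move wherever that player is to act.

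Given a strategy $s$ for the decision maker, a \emph{path} is a sequence $(r_0,p_0,\ldots,r_n,p_n)$, with $n\ge 0$, in which $r^\dag=r_0\subsetneq\cdots\subsetneq r_n$ are types and $p_i=s(h_i)$ for each $i$. The path \emph{ends at} $r_n$, and $p_n$ is its \emph{last offer}. The projects that type $r$ can obtain against $s$ are exactly the offers on paths ending at subsets of $r$.

Let $P(r)$ be the set of last offers of paths ending at $r$ itself. A path is determined by its revelations, so $P(r)$ is finite. It is non-empty because $r^\dag\subseteq r$.

\subsection{Implementation}

A \emph{best response} of type $r$ to $s$ is a strategy of that type which maximizes her utility from the enacted project.

\begin{definition}
A strategy $s$ \df{implements} a selection rule $f$ if every type $r$ has a best response to $s$ that enacts $f(r)$. It does so \df{transparently} if that best response can be taken to reveal $r$.
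\end{definition}

\noindent The monotone rules are exactly those that some strategy implements, which makes them the natural benchmark.\footnote{This revelation principle is Theorem 1 of \citet{piermont}. It is not used below, and his argument for it is already immediate. An implemented rule is monotone because a type can obtain whatever a smaller type can. Conversely, if $f$ is monotone and the decision maker always offers $f(r_n)$, then type $r$ can obtain just the projects $f(r')$ with $r'\subseteq r$, and she does best by revealing $r$ and enacting $f(r)$.}

\section{Efficient Outcomes}
\label{sec:eff}

\subsection{Optimality of Greedy Strategies}

At a history $h_n$, the revealed projects that the expert likes at least as much as every earlier offer form the set
\[
\IC(h_n)=\{a\in r_n \mid u_e(a)\ge u_e(p_i)\text{ for all } i<n\}.
\]

\begin{definition}
A strategy $s$ is \df{mostly greedy} if, for each history $h$,
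\begin{enumerate}[leftmargin=2cm,itemsep=0pt]
\item[\mg{1}] $s(h)$ belongs to $\IC(h)$;
\item[\mg{2}] $s(h)$ maximizes $u_d$ over $\IC(h)$;
\item[\mg{3}] among those maximizers, $s(h)$ maximizes $u_e$.
\end{enumerate}
\end{definition}

\noindent Such strategies exist, since $\IC(h)$ is non-empty and is finite or compact. Indeed, it equals $r^\dag$ in round $0$, and afterwards it contains the expert's favorite earlier offer.

The following is Theorem 3 of \citet{piermont}, with the monotonicity of the rule and the transparency of its implementation made explicit.

\begin{theorem}
\label{thm:main}
Every mostly greedy strategy $s$ transparently implements a monotone and efficient selection rule $f^\star$ such that
\[
u_d(f^\star(r))\ge u_d(f(r))
\]
for every monotone and efficient selection rule $f$ and every $r\in\Rev$.
\end{theorem}

The proof takes $f^\star(r)$ to be any of the expert's favorite elements of $P(r)$.\footnote{As in the original, the theorem concerns some best response of each type, and it cannot be extended to all of them. In Section~\ref{sec:ex}, it is also optimal for type $H$ to stop at $M$ and enact $\pj{y}$, which is inefficient in $H$.} It shows that \emph{every} element of $P(r)$ is efficient in $r$ and satisfies the displayed inequality. This gives a min-max formula for the decision maker's value.

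\begin{corollary}
\label{cor:minmax}
If $s$ is mostly greedy, then for every $r\in\Rev$,
\[
\min_{p\in P(r)}u_d(p)=\max\{u_d(f(r)) \mid f \text{ is monotone and efficient}\}.
\]
\end{corollary}

\noindent So the decision maker need not count on the expert to find her best order of disclosure. As long as she eventually reveals her type and takes the last offer, a mistake in the order cannot hurt him.

\subsection{Comparative Statics}

Write $f^{\Rev}$ for the rule that Theorem~\ref{thm:main} provides when the type space is $\Rev$.

\begin{corollary}
\label{cor:cs}
If $\Qev\subseteq\Rev$ has a least element, then $u_d(f^{\Qev}(q))\ge u_d(f^{\Rev}(q))$ for every $q\in\Qev$.
\end{corollary}

\noindent When $\Qev$ consists of the types containing a given type, this says that the decision maker gains from knowing more at the start. When $r^\dag\in\Qev$, it says that he gains if the expert has fewer ways to split up her disclosures. These are parts (1) and (3) of Theorem 4 in \citet{piermont}, where they receive separate proofs, the first by a further induction.

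\section{Discussion and Related Literature}
\label{sec:lit}

The theorem is due to \citet{piermont}, and so are the elementary observations from which the present proof is assembled. His proof uses the facts that further revelation cannot hurt the expert and that a mostly greedy offer is undominated. It also uses the rival's efficiency to turn an inequality in $u_d$ into the opposite inequality in $u_e$, and then applies the rival's monotonicity.

What is new is the statement on which the induction runs. In the original, the hypothesis compares two selection rules at all smaller types. The implemented rule must therefore be constructed first, with ties among best responses broken suitably, and its values must then be related back to the offers at a particular history.\footnote{The last step of that proof needs a small repair at this point. It works at a history whose final revelation $r_n$ is only known to be contained in the offending type $r$. It applies the inductive hypothesis at $r_n$, which requires $r_n\neq r$, and it also needs the rival's choice from $r$ to lie in $r_n$. One should extend the history to $r$ and apply the hypothesis at the earlier revelations. My comparison is with the proof so repaired.} Here the hypothesis compares the rival directly with the offers on one path, and the implemented rule is chosen afterwards, with ties broken arbitrarily. One consequence is that the finiteness assumption is no longer needed to produce a minimal counterexample. It serves only to ensure that play ends and that $u_e$ attains a maximum on $P(r)$.

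The form of the induction is standard in the analysis of algorithms, where it is known as showing that the greedy algorithm ``stays ahead''; see the treatment of interval scheduling in \citet[Section 4.1]{kt}. The floor on the expert's payoff corresponds to the finishing time of the latest scheduled job. In both problems the greedy choice keeps this quantity low enough that a competitor's next move remains available.

The model belongs to the literature on project choice, in which an agent may conceal feasible projects from a principal \citep{av,gs}. A recent contribution is \citet{gl}, who study nested choice sets and likewise express incentive compatibility as monotonicity of the agent's utility. Their principal commits in advance and maximizes expected payoff under a prior, with no efficiency requirement, so their problem differs from the type-by-type comparison made here.

\appendix

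\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(r_0,p_0,\ldots,r_n,p_n)$ be any path of $s$.

\emph{The last offer is efficient in $r_n$.} A project in $r_n$ that Pareto dominated $p_n$ would lie in $\IC(h_n)$, because $p_n$ does. This would contradict \mg{2} or \mg{3}.

\emph{The last offer stays ahead.} Let $f$ be monotone and efficient. I show by induction on $n$ that
\begin{equation}
\label{eq:ahead}
u_d(p_n)\ge u_d(f(r_n)).
\end{equation}
Suppose $u_d(p_i)\ge u_d(f(r_i))$ for all $i<n$, which is vacuous if $n=0$. Then
\[
u_e(p_i)\le u_e(f(r_i))\le u_e(f(r_n))\qquad\text{for all } i<n,
\]
first because $p_i\in r_i$ cannot Pareto dominate $f(r_i)$, and second because $f$ is monotone. So $f(r_n)\in\IC(h_n)$, and \mg{2} gives \eqref{eq:ahead}.

\emph{The expert picks a path.} For each type $r$, let $f^\star(r)$ maximize $u_e$ over the finite, non-empty set $P(r)$. Since $f^\star(r)$ is the last offer of a path ending at $r$, the two steps above show that $f^\star$ is efficient and that $u_d(f^\star(r))\ge u_d(f(r))$ for every monotone and efficient $f$.

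Every project that type $r$ can obtain is an offer on a path ending at $r$, because a path that stops short of $r$ can be extended by revealing $r$. By \mg{1}, she likes that project no more than the last offer of the path, and hence no more than $f^\star(r)$. She can obtain $f^\star(r)$ along a path ending at $r$, so $s$ transparently implements $f^\star$. She can also obtain $f^\star(r')$ for each type $r'\subseteq r$, so $f^\star$ is monotone.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minmax}]
By \eqref{eq:ahead}, $u_d(p)\ge u_d(f(r))$ for every $p\in P(r)$ and every monotone and efficient $f$. Equality holds for $p=f^\star(r)$ and $f=f^\star$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cs}]
The restriction of $f^{\Rev}$ to $\Qev$ is monotone and efficient. Apply Theorem~\ref{thm:main} to the type space $\Qev$, with this restriction as $f$.
\end{proof}

\singlespacing
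\end{document}
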